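\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\BZ{{\mathbb Z}}
\def\BQ{{\mathbb Q}}
\def\BF{{\mathbb F}}
\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}
\def\ov{\overline}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}

\subjclass[2010]{11U09, 11S15, 13L05, 03C60}

\begin{document}
\title{On the optimal lifting bound of a wildly ramified valued field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a wildly ramified complete discrete valuation ring of mixed characteristic $(0,p)$, with ramification index $e$ and arbitrary residue field $k$. Using higher derivations we define a number $u(R)$, and we show that it is the best possible constant, for the given ring $R$, in the lifting theorem of J.~Lee and W.~Lee for homomorphisms of residue rings. For imperfect $k$ it can be smaller by $e/(p-1)$ than the bound that Krasner's lemma gives over any Cohen subring. If $|k|>e/p$, the least length of a residue ring which determines $R$ over $k$ lies between $u(R)$ and $u(R)+1$. We prove the same estimate for Basarab's invariant of a henselian field for several large classes of residue fields, and we compute this invariant exactly when the residue field is algebraically closed.
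\end{abstract}

\maketitle

\section{Introduction}
How much of a valued field of mixed characteristic can be recovered from one of its residue rings? By a \emph{DVR} we always mean a complete discrete valuation ring of mixed characteristic $(0,p)$. For a DVR $R$ with maximal ideal $\fm$ and valuation $\nu$ onto $\BZ$, we write $R_{(n)}=R/\fm^n$ and $e=e_R=\nu(p)$. Suppose $e>1$. Choose a Cohen subring $C\subset R$ and a uniformizer $\pi$ with minimal polynomial $f$ over $C$, and put
$$\Delta=\nu(f'(\pi)),\qquad \kappa=\max\{\nu(\pi-\pi'): f(\pi')=0,\ \pi'\ne\pi\}.$$
These numbers do not depend on $\pi$. If the residue field is perfect, then $C$ is unique and $\kappa/e$ is the number $M(R)$ of J.~Lee and W.~Lee. Their main theorem contains the following statement.

\begin{fact}\cite[Theorem 3.7]{LL1}\label{fact:LL1}
Let $R$ and $S$ be DVRs with perfect residue fields and let $n>\kappa e_S$. Then each homomorphism $R\to S_{(n)}$ is approximated by a homomorphism $R\to S$ which induces the same map of residue fields.
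\end{fact}

\noindent Call a real number $c$ a \emph{lifting constant} for $R$ if, for every DVR $S$, every positive integer $n>c\,e_S/e$ and every homomorphism $\phi:R\to S_{(n)}$, some homomorphism $R\to S$ induces the same map of residue fields as $\phi$. The constant in Fact \ref{fact:LL1} is $e\kappa$. The sharper form of Krasner's lemma used by Velavan \cite{V} and by Lee and Lee in their sequel \cite{LL2} shows that $\Delta+\kappa$ is a lifting constant, for any residue field and any $C$. If $p\nmid e$, this constant is $e$, and taking $S=C$ shows that it is optimal. So only the wild case is of interest.

\begin{question}\label{q1}
What is the least lifting constant of a given wildly ramified DVR\textup{?}
\end{question}

\noindent For perfect residue fields the answer is essentially known. Fontaine \cite[Proposition 1.5]{F} and Yoshida \cite{Y} identified the analogous constant of a Galois extension with its largest upper ramification break; see also \cite{SY}. For imperfect residue fields there is no preferred base ring. The number $\Delta+\kappa$ depends on $C$, and we will see that even its minimum over all $C$ is not the answer.

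For isomorphisms, the worst case over all rings of a given ramification index has been settled, after earlier bounds in \cite{HK,LL1,ADJ,V}.

\begin{fact}\cite[Main Theorem A]{LL2}\label{fact:LL2}
Let $p\mid e$. The least $n$ such that any two DVRs of ramification index $e$ with isomorphic $n$-th residue rings are isomorphic is
$$N_p(e)=e(1+v_p(e))+\lfloor e/(p-1)\rfloor+1.$$
\end{fact}

\noindent For an individual ring this is only an upper bound. Define the \emph{lifting number} $\ell(R)$ to be the least $n$ such that, whenever $e_S=e$ and $\phi:R_{(n)}\to S_{(n)}$ is an isomorphism, some isomorphism $R\to S$ induces the same map of residue fields as $\phi$.

\begin{question}\label{q2}
What is $\ell(R)$ for a given wildly ramified DVR\textup{?}
\end{question}

The model-theoretic counterpart of this question comes from Basarab's version of the Ax-Kochen-Ershov principle.

\begin{fact}\cite[Theorem 3.1]{B}, \cite{ADJ}\label{fact:B}
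Two finitely ramified henselian valued fields of mixed characteristic $(0,p)$ with the same ramification index are elementarily equivalent if and only if their value groups, and their $n$-th residue rings for all $n$, are elementarily equivalent.
\end{fact}

\noindent Let $T$ be the theory of such a field $K$. \emph{Basarab's invariant} $\lambda(T)$ is the least $n$ such that the $n$-th residue ring alone suffices in Fact \ref{fact:B} whenever one of the two fields is $K$. In the wild case the known estimate is $e+1\le\lambda(T)\le N_p(e)$, see \cite{LL1,LL2}.

\begin{question}\label{q3}
What is $\lambda(T)$ for a given wildly ramified henselian field\textup{?}
\end{question}

We show that one invariant governs all three questions. Section \ref{sec:prelim} collects the tools. In Section \ref{sec:lift} we define $u(R)$ by the radius of convergence of higher derivations which move the equation of $R$. Our main result, Theorem \ref{thm:main}, answers Question \ref{q1} with no hypothesis on the residue field $k$:
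\begin{center}
\emph{$u(R)$ is the least lifting constant for $R$.}
\end{center}
We have $u(R)=\Delta+\kappa$ for perfect $k$. For imperfect $k$ we have no closed formula, but $\delta\le u(R)\le\delta+1+e/(p-1)$, where $\delta$ is the least valuation of a partial derivative of $f$. In Example \ref{ex:imperfect}, $u(R)\le\Delta+\kappa-e/(p-1)$ for every Cohen subring.

Section \ref{sec:number} answers Question \ref{q2}. By Theorem \ref{thm:number},
$$u(R)\le \ell(R)\le u(R)+1\qquad\text{whenever }|k|>e/p.$$
This determines $\ell(R)$ unless $u(R)$ is an integer, and a criterion decides that case. An example with $|k|=e/p$ shows that the hypothesis is needed.

In Section \ref{sec:AKE} we turn to Question \ref{q3}. Theorem \ref{thm:AKE} gives
$$u\le\lambda(T)\le u+1$$
if $[k:k^p]$ is infinite, if $k$ is perfect with infinitely many roots of unity, or if $k$ is finite and not too small. For algebraically closed $k$ we get $\lambda(T)=\Delta+\lceil\kappa\rceil$. For the remaining residue fields our answer is incomplete. The upper bound still holds, but we only prove $\lambda(T)\ge u-2$ for infinite perfect $k$, and $\lambda(T)\ge\delta\ge u-1-e/(p-1)$ in general.

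Several ideas are borrowed. Automorphisms of DVRs were constructed from derivations and convergent higher derivations by Neggers \cite{Ne} and Heerema \cite{He}. Passing to a tame extension to make a ramification bound exact is Yoshida's device \cite{Y}. The analysis of an Eisenstein polynomial one level at a time, used in Section \ref{sec:number}, goes back to Krasner and was developed for local fields by Monge \cite{Mo}. The main new step is Proposition \ref{prop:key}, which uses N\'eron's smoothening to build a higher derivation out of abstract isomorphisms.

\section{Preliminaries}\label{sec:prelim}
{\bf From now on $R$ is a DVR with residue field $k$ and with $p\mid e$.} A local homomorphism between local rings with residue field $k$ is \emph{over $k$} if it induces the identity on $k$. Let $C$ be a Cohen ring of $k$, let $A=C[[X]]$, and let $\fn=(p,X)$. Fix a family $(t_i)_{i\in J}$ consisting of $t_0=X$ and of lifts to $C$ of a $p$-basis of $k$. We use Cohen's structure theory in the following form; see \cite[Section 2.3]{LL2} for a proof.

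\begin{fact}\label{fact:cohen}
Let $B$ be a complete noetherian local ring, let $\iota$ be an embedding of $k$ into its residue field, and let $b_i\in B$ lift $\iota(\ov{t_i})$ for $i\in J$. Then exactly one local homomorphism $A\to B$ induces $\iota$ and sends each $t_i$ to $b_i$.
\end{fact}

\noindent In particular, local homomorphisms from $A$ lift along surjections of such rings. Applying the fact to dual numbers, we see that a derivation from $A$ to $A$, or to a quotient of $A$, can be prescribed freely on the $t_i$ and is determined by these values.

\begin{definition}
A \emph{presentation} of $R$ is a pair $(\rho,f)$, where $\rho:A\to R$ is a surjection over $k$ and $f$ generates its kernel. We write $\pi$ for the uniformizer $\rho(X)$.
\end{definition}

\noindent Presentations exist, and up to a unit $f$ is the Eisenstein polynomial of $\pi$. So
\begin{equation}\label{eq:shape}
f=\epsilon_1p+\epsilon_2X^e\qquad\text{with }\epsilon_1,\epsilon_2\in A^\times .
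\end{equation}
For $m>e$ and $g\in A$, the element $f-X^mg$ has the same form. Hence $A/(f-X^mg)$ is a DVR with ramification index $e$ and with $m$-th residue ring $R_{(m)}$.

\begin{lemma}\label{lem:poly}
Let $\psi:A\to S$ be a local homomorphism to a DVR with uniformizer $\varpi$. Let $a\in A$ and $N\ge1$. Then there is a polynomial $F$ over $S$ in finitely many of the variables $Y_i$, $i\in J$, with the following property. Let $S\to B$ be a local homomorphism to a complete noetherian local ring and let $y\in B^J$. Let $\psi_y:A\to B$ induce the same map on $k$ as $\psi$ and send $t_i$ to $\psi(t_i)+\varpi y_i$. Then $\psi_y(a)\equiv F(y)\pmod{\varpi^N}$.
\end{lemma}
\begin{proof}
Since $k=k^{p^N}[\,\ov{t_i}:i\in J]$, the element $a$ is congruent modulo $\fn^N$ to a polynomial in the $t_i$ with coefficients in the subring generated by the $p^N$-th powers. By the uniqueness in Fact \ref{fact:cohen}, $\psi_y\equiv\psi\pmod\varpi$. So $\psi_y$ and $\psi$ agree modulo $\varpi^N$ on that subring, and $\psi_y(\fn^N)\subset\varpi^NB$.
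\end{proof}

\begin{fact}[N\'eron's smoothening]\cite[Section 3.1, Theorem 3]{BLR}\label{fact:neron}
Let $\mathcal Y$ be an $R$-scheme of finite type with smooth generic fibre. There are a smooth $R$-scheme $\mathcal X$ of finite type and an $R$-morphism $\mathcal X\to\mathcal Y$ which is an isomorphism on generic fibres and a bijection on $R$-points.
\end{fact}

The next lemma is a substitute for Sard's theorem in characteristic $p$.

\begin{lemma}\label{lem:sard}
Suppose $k$ is infinite. Let $\tau$ be a regular function on a smooth $k$-scheme $V$ of finite type and dimension $d$, and let $V_0$ be the set of $k$-points at which $d\tau$ vanishes.
\begin{enumerate}
\item If $[k:k^p]>d$, then $\tau:V_0\to k$ is not surjective.
\item If $[k:k^p]\ge d$, then some fibre of $\tau:V_0\to k$ is finite or empty.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $b_1,\dots,b_s\in k$ be linearly independent over $k^p$, and put
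$$E=\Big\{(x,a)\in V_0\times k^s:\tau(x)=\sum b_ia_i^p\Big\}.$$
We claim that the Zariski closure $\ov E$ has dimension at most $d$. Let $E'$ be an irreducible component of $\ov E$, and let $V'\subset V$ be the reduced closure of its projection. The rational points in $V_0\cap V'$ are dense in $V'$. So $V'$ is generically smooth and $d\tau=0$ in $\Omega_{k(V')/k}$. This means that $\tau\in k[k(V')^p]$. After extending the $b_i$ to a longer linearly independent family, we can write $\tau=\sum b_ig_i^p$ with $g_i\in k(V')$. At each point $(x,a)\in E\cap E'$ where the $g_i$ are defined, linear independence gives $a_i=g_i(x)$ for $i\le s$. So $E'$ lies in the closure of the graph of a rational map on $V'$, and the claim follows.

If $\tau(V_0)=k$, then $E$ projects onto $k^s$, which is dense in $\mathbb A^s$. Hence $s\le d$, which proves (1). For (2), take $s=d$. Then $\ov E\to\mathbb A^d$ has finite fibres over a nonempty open set. For a rational point $a$ of that set, the fibre of $V_0$ over $\sum b_ia_i^p$ is finite.
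\end{proof}

We also recall some standard properties of the Eisenstein polynomial $f$ of $\pi$. Extend $\nu$ to an algebraic closure and put
$$\Phi(x)=\sum_{f(\pi')=0}\min\{x,\nu(\pi-\pi')\}.$$

\begin{lemma}\label{lem:roots}
\begin{enumerate}
\item We have $\Delta\ge e$ and $\kappa>1$. At least $p$ roots $\pi'$ of $f$, counting $\pi$, satisfy $\nu(\pi-\pi')\ge\kappa$.
\item The function $\Phi$ is strictly increasing, has slope at least $p$ for $x<\kappa$, and satisfies $\Phi(1)=e$. Also $\Phi(x)\le\Delta+x$, with equality if and only if $x\ge\kappa$.
\item If $\pi'$ is a root of $f$ nearest to $\beta$, then $\nu(f(\beta))=\Phi(\nu(\beta-\pi'))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $p$ divides $f'$, we have $\Delta\ge e$. As $\Delta$ is the sum of the $e-1$ numbers $\nu(\pi-\pi')$ with $\pi'\neq\pi$, we get $\kappa>1$. Write $f=\sum a_iX^i$ and $f(\pi(1+Y))=\sum_{j\ge1}c_jY^j$, so that $c_j=\sum_i\binom ija_i\pi^i$. The nonzero terms of $c_1$ have distinct valuations, and $j\binom ij=i\binom{i-1}{j-1}$. Hence $\nu(c_j)\ge\nu(c_1)$ if $p\nmid j$. The first edge of the Newton polygon has negative slope $1-\kappa$, so it ends at a multiple of $p$. This proves (1), and (2) follows. Part (3) follows from the ultrametric inequality and the conjugacy of the roots.
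\end{proof}

\section{Lifting homomorphisms}\label{sec:lift}
Fix a presentation $(\rho,f)$. For a rational number $c>0$, put
$$R[[Z]]_c=\Big\{\sum_{j\ge0}b_jZ^j: b_j\in\pi^{-\lfloor cj\rfloor}R\Big\},\qquad
A[[Z]]_c=\Big\{\sum_{j\ge0}a_jZ^j: a_j\in X^{-\lfloor cj\rfloor}A\Big\}.$$
If $c=m/N$, these local rings are finite over $R[[Z^N/\pi^m]]$ and $A[[Z^N/X^m]]$ respectively, so they are complete and noetherian. The first is the quotient of the second by $f$. For a unit $\epsilon$ of either ring, the substitution $Z\mapsto\epsilon Z$ is an automorphism, because it is bijective on the graded pieces of the filtration by order in $Z$.

\begin{definition}\label{def:u}
A \emph{$c$-transversal} is a homomorphism $\Psi:A\to R[[Z]]_c$ such that $\Psi(a)$ has constant term $\rho(a)$ for all $a$, and $\Psi(f)$ is $Z$ times a unit. We put
\begin{align*}
u(R)&=\inf\{c:\text{a $c$-transversal exists}\},\\
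\delta(R)&=\min\{\nu(Df): D:A\to R\text{ is a derivation}\}.
\end{align*}
\end{definition}

\noindent The coefficients of a $c$-transversal form a higher derivation which converges for $\nu(Z)>c$. A $c$-transversal is also a $c'$-transversal for $c'>c$. After a substitution we may always assume $\Psi(f)=Z$.

Let $\partial_i:A\to R$ be the derivations dual to the $t_i$. The first sentence of the proof of Lemma \ref{lem:poly} shows that every derivation $D$ from $A$ to a DVR containing $R$ satisfies
\begin{equation}\label{eq:der}
Df=\sum_{i\in J}D(t_i)\,\partial_if,
\end{equation}
the sum being convergent. So $\delta(R)=\min_i\nu(\partial_if)$.

\begin{lemma}\label{lem:theta}
\begin{enumerate}
\item Neither $\delta(R)$ nor the existence of a $c$-transversal depends on the presentation.
\item A $c$-transversal exists if and only if there is a homomorphism $\Theta:A\to A[[Z]]_c$ such that $\Theta(a)$ has constant term $a$ for all $a$, and $\Theta(f)\in(f+Z)A[[Z]]_c$.
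\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $(\rho_1,f_1)$ be another presentation. There is a local endomorphism $\alpha$ of $A$ with $\rho\alpha=\rho_1$. Then $\alpha(f_1)=hf$ for some $h$. By \eqref{eq:shape}, $\alpha(f_1)\notin\fn^2$, so $h$ is a unit. Composition with $\alpha$ therefore carries $c$-transversals to $c$-transversals, and $\nu(D\alpha(f_1))=\nu(Df)$ for each derivation $D:A\to R$. The claim follows by symmetry.

(2) If $\Theta(f)=(f+Z)\epsilon$, then $\epsilon$ has constant term $1$. So $\Theta$ modulo $f$ is a $c$-transversal. Conversely, let $\Psi$ be a $c$-transversal with $\Psi(f)=Z$. Lift each $\Psi(t_i)$ to a series with constant term $t_i$. Fact \ref{fact:cohen} gives a lift $\Theta$ of $\Psi$ whose constant term is the identity. Then $\Theta(f)=Z+\epsilon f=\epsilon(f+\epsilon^{-1}Z)$, where $\epsilon$ has constant term $1$. Now compose $\Theta$ with the inverse of the substitution $Z\mapsto\epsilon^{-1}Z$.
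\end{proof}

\begin{proposition}\label{prop:values}
\begin{enumerate}
\item $e\le\delta(R)\le u(R)\le\delta(R)+1+\frac e{p-1}$.
\item $u(R)\le\Delta+\kappa$ for every Cohen subring, with equality if $k$ is perfect.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $f$ to be an Eisenstein polynomial and write $\delta=\delta(R)$.

(1) Since $p\mid e$, every $Df$ is divisible by $p$, so $e\le\delta$. If $\Psi$ is a $c$-transversal, its coefficient of $Z$, multiplied by $\pi^{\lfloor c\rfloor}$, is a derivation $D:A\to R$ with $\nu(Df)=\lfloor c\rfloor$. So $\delta\le u(R)$.

Now choose a derivation $D:A\to A$ such that $\theta=\rho(Df)$ has valuation $\delta$. Put $c=\delta+1+e/(p-1)$ and
$$\Psi(a)=\sum_{j\ge0}\frac{\rho(D^ja)}{j!\,\theta^j}Z^j .$$
For $j\ge1$ we have $\nu(j!)\le(j-1)e/(p-1)$, so $\Psi$ is a homomorphism into $R[[Z]]_c$. From $Df\in(f,X^\delta)$ we get by induction $D^jf\in(f,X^{\max\{\delta-j+1,0\}})$. Hence the coefficient of $Z^j$ in $\Psi(f)$ has valuation at least $-(j-1)c$. It equals $1$ for $j=1$, so $\Psi$ is a $c$-transversal.

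(2) Let $\Psi$ agree with $\rho$ on $C$ and send $X$ to $\pi+Z/f'(\pi)$. Then
$$\Psi(f)=Z\prod_{\pi'\ne\pi}\Big(1+\frac Z{f'(\pi)(\pi-\pi')}\Big),$$
so $\Psi$ is a $(\Delta+\kappa)$-transversal.

Suppose that $k$ is perfect and that $\Psi$ is a $c$-transversal with $\Psi(f)=Z$ and $c<\Delta+\kappa$. By Fact \ref{fact:cohen}, $\Psi$ agrees with $\rho$ on $C$. So $\xi=\Psi(X)$ satisfies $f(\xi(z))=z$ on the disc $\nu(z)>c$. The series $(\xi-\pi)/Z$ has constant term $1/f'(\pi)$ and has no zero on this disc, so it has constant valuation $-\Delta$ there. Choose $z$ in the disc such that $x=\nu(z)-\Delta$ is less than $\kappa$ and differs from every $\nu(\pi-\pi')$. Then $\nu(z)=\nu(f(\xi(z)))=\Phi(x)<\Delta+x=\nu(z)$, which is absurd.
\end{proof}

\noindent Since $\delta(R)\le\Delta\le e-1+ev_p(e)$, part (1) gives $\lfloor u(R)\rfloor+1\le N_p(e)$. So the next proposition contains the upper bound in Fact \ref{fact:LL2}.

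\begin{proposition}\label{prop:lift}
Let $\phi:R\to S_{(n)}$ be a homomorphism, where $S$ is a DVR and $n>u(R)e_S/e$. Then there is a homomorphism $g:R\to S$ which agrees with $\phi$ in $S_{(n')}$, where $n'=\lceil n-u(R)e_S/e\rceil\ge1$. If $e_S=e$ and $\phi$ is surjective, then $g$ is an isomorphism.
\end{proposition}
\begin{proof}
Let $w$ be the valuation of $S$ normalized by $w(p)=e$. The map $\phi$ is local because $\pi^e\in pR$. Lift $\phi\rho$ to $\psi:A\to S$ and put $z=-\psi(f)$. Then $w(z)\ge ne/e_S>u(R)\ge e$, so $w(\psi(X))=1$ by \eqref{eq:shape}.

Choose a rational number $c>u(R)$ with $\lceil n-ce_S/e\rceil=n'$, and take $\Theta$ as in Lemma \ref{lem:theta}. For $a_j\in X^{-\lfloor cj\rfloor}A$ we have $w(\psi(a_j)z^j)\ge j(w(z)-c)$, and $w(z)-c>0$. So $\sum a_jZ^j\mapsto\sum\psi(a_j)z^j$ is a homomorphism $A[[Z]]_c\to S$, and it kills $f+Z$. Its composite with $\Theta$ kills $f$ and defines $g:R\to S$. For all $a\in A$ we have $w(g\rho(a)-\psi(a))\ge w(z)-c$, which is the required congruence. In the last assertion, $g$ is bijective on residue fields and sends $\pi$ to a uniformizer, so it is an isomorphism.
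\end{proof}

We turn to the converse. The following proposition says that if the perturbations of $f$ at level $m$ are trivial one at a time, then there is an analytic family of trivializations.

\begin{proposition}\label{prop:key}
Suppose that $k$ is infinite, that $m>e$ is an integer, and that $A/(f-X^mg)$ is isomorphic to $R$ over $k$ for every $g\in A$. Then $R$ has an $m$-transversal.
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:poly} with $\psi=\rho$, $\varpi=\pi$, $a=f$ and $N=m+2$. Let $Y_0,\dots,Y_r$ be a list of variables containing those which occur in $F$. If $J$ is finite, we list all the variables, so that $[k:k^p]=p^r$. Put
$$\mathcal Y=\Spec R[Y_0,\dots,Y_r,(1+Y_0)^{-1},\tau]\big/\big(F-\pi^m(1+Y_0)^m\tau\big).$$
Its generic fibre is open in affine $(r+1)$-space. Take $\mathcal X\to\mathcal Y$ as in Fact \ref{fact:neron}, and regard $\tau$ and the $Y_i$ as functions on $\mathcal X$.

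For $a,b\in C$ put $f_{a,b}=f-X^m(a+bX)$. By hypothesis there is $y\in R^J$ such that $(\psi_y,f_{a,b})$ is a presentation of $R$. Here $\psi_y(X)=\pi(1+y_0)$, so $1+y_0$ is a unit, and $\psi_y(f)=\pi^m(1+y_0)^m\psi_y(a+bX)$. Hence $(y_0,\dots,y_r)$ defines a point $x=x_{a,b}\in\mathcal X(R)$ with
\begin{equation}\label{eq:tau}
\tau(x)\equiv\psi_y(a)+\rho(b)\pi(1+y_0)\pmod{\pi^2}.
\end{equation}
Let $\ov x\in\mathcal X(k)$ be its reduction. The completed local ring of $\mathcal X$ at $\ov x$ is a power series ring $R[[U_0,\dots,U_r]]$, with $x$ given by $U_0=\dots=U_r=0$. In this ring write $\tau=\tau(x)+\sum\tau_iU_i+\cdots$.

\smallskip
We claim that some $\tau_i$ is a unit for some pair $(a,b)$. Suppose not. Then every $\ov{x_{a,b}}$ lies in the set $V_0$ of Lemma \ref{lem:sard} for the special fibre $V$ of $\mathcal X$, which has dimension $r+1$. By \eqref{eq:tau}, $\tau(V_0)=k$. If $J$ is infinite, this contradicts Lemma \ref{lem:sard}.(1).

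Let $J$ be finite, and fix $a$. As all $\tau_i$ lie in $\fm$, the class of $\tau(x)$ modulo $\pi^2$ depends only on $\ov x$. The point $\ov x$ also determines $y$ modulo $\pi$, and hence $\psi_y(a)$ modulo $\pi^2$ by Fact \ref{fact:cohen}. By \eqref{eq:tau} it then determines the residue of $b$. So the points $\ov{x_{a,b}}$ for $b\in C$ form an infinite set, and every fibre of $\tau:V_0\to k$ is infinite. Since $p^r\ge r+1$, this contradicts Lemma \ref{lem:sard}.(2). The claim is proved.

\smallskip
Take $(a,b)$ and $i$ with $\tau_i$ a unit. Setting $U_i=U$ and the other coordinates equal to $0$ gives a point $\xi\in\mathcal X(R[[U]])$ such that $\tau(\xi)-\tau(x)$ is $U$ times a unit. Put $y_j(U)=Y_j(\xi)$ for $0\le j\le r$, and $y_j(U)=y_j$ for the other indices. Let $\Psi=\psi_{y(U)}:A\to R[[U]]$. Its constant term is $\psi_y$. Since $\Psi(a+bX)\equiv\tau(x)\pmod\pi$, Lemma \ref{lem:poly} gives
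$$\Psi(f_{a,b})\equiv\pi^m(1+y_0(U))^m\big(\tau(\xi)-\tau(x)\big)\pmod{\pi^{m+1}}.$$
Moreover $\Psi(f_{a,b})$ vanishes at $U=0$. So it is $\pi^mU$ times a unit. With $Z=\pi^mU$ we have $R[[U]]=R[[Z]]_m$, and $\Psi$ is an $m$-transversal for the presentation $(\psi_y,f_{a,b})$.
\end{proof}

Proposition \ref{prop:key} only sees integers. To reach rational numbers we use tame extensions. Let $N$ be prime to $p$, and suppose that $k'=k(\mu_N)$ has degree prime to $p$ over $k$. Let $C'$ be the corresponding unramified extension of $C$. Embed $A$ into $A'=C'[[X']]$ by $X=X'^N$. Then $R'=A'/fA'$ is a DVR with ramification index $eN$ and residue field $k'$.

\begin{lemma}\label{lem:descent}
Let $m$ be a positive integer. If $R'$ has an $m$-transversal, then $R$ has an $(m/N)$-transversal.
\end{lemma}
\begin{proof}
Put $B=A'[[Z]]_m=A'[[U]]$, where $U=Z/X'^m$. The group $G=\mu_N\rtimes\Gal(k'/k)$ has order prime to $p$. It acts on $A'$ with invariants $A$. It acts on $B$ by fixing $Z$, and $B^G=A[[Z]]_{m/N}$.

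Let $\mathcal G$ be the group of automorphisms of $B$ which fix $U$ and induce the identity on $B/UB$. They fix the $N$-th roots of unity, so $G$ acts on $\mathcal G$ by conjugation. A homomorphism $A'\to B$ whose constant term is the identity extends to an element of $\mathcal G$. So, by Lemma \ref{lem:theta}, the set
$$\mathcal T=\{\Theta\in\mathcal G:\Theta(fB)=(f+Z)B\}$$
is not empty. It is a left coset of the stabilizer $\mathcal S$ of $fB$ in $\mathcal G$. Both $\mathcal T$ and $\mathcal S$ are stable under $G$.

Put $\mathfrak b_i=U\cdot(p,U)^i$, and let $\mathcal S_i$ be the kernel of the action of $\mathcal S$ on $B/\mathfrak b_i$. Thus $\mathcal S_0=\mathcal S$. For $\Theta\in\mathcal G$, the map $\Theta-1$ is $\BZ[U]$-linear with image in $UB$, so it sends $\mathfrak b_i$ into $\mathfrak b_{i+1}$. It follows that $\Theta\mapsto\Theta-1$ embeds $\mathcal S_i/\mathcal S_{i+1}$ into the group of additive maps $B\to\mathfrak b_i/\mathfrak b_{i+1}$, which is killed by $p$. Therefore $H^1(G,\mathcal S_i/\mathcal S_{i+1})=0$.

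Start with any $\Theta_0\in\mathcal T$. Suppose that the cocycle $\gamma\mapsto\Theta_i^{-1}\gamma\Theta_i\gamma^{-1}$ takes values in $\mathcal S_i$. It is a coboundary modulo $\mathcal S_{i+1}$, so there is $\Theta_{i+1}\in\Theta_i\mathcal S_i$ whose cocycle takes values in $\mathcal S_{i+1}$. The $\Theta_i$ converge pointwise to an endomorphism $\Theta$ of $B$. It commutes with $G$, is the identity modulo $U$, and satisfies $\Theta(f)\in(f+Z)B$. Hence $\Theta(A)\subset B^G$ and $\Theta(f)\in(f+Z)B^G$. Now apply Lemma \ref{lem:theta}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $R$ be a wildly ramified DVR with arbitrary residue field. A real number $c$ is a lifting constant for $R$ if and only if $c\ge u(R)$.
\end{theorem}
\begin{proof}
Proposition \ref{prop:lift} gives one direction. Let $c<u(R)$. If $c<e$, then the map $R\to k=C_{(1)}$ shows that $c$ is not a lifting constant, since there is no homomorphism $R\to C$. So assume $c\ge e$.

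Suppose first that $k$ is infinite. Let $l>e$ be a prime and put $N=(p^l-1)/(p-1)$. The degree of $k(\mu_N)$ over $k$ divides $l$, so it is prime to $p$. Every prime factor of $N$ is equal to $l$ or congruent to $1$ modulo $l$, so $N$ is prime to $e$. For large $l$ there is an integer $m$ with $c<m/N<u(R)$. Then $m>eN$, and $R'$ has no $m$-transversal by Lemma \ref{lem:descent}. By Proposition \ref{prop:key}, some DVR $S=A'/(f-X'^mg)$ is not isomorphic to $R'$ over $k'$. We have $m>ce_S/e$, and there is a natural homomorphism $R\to R'_{(m)}=S_{(m)}$.

Suppose that some $h:R\to S$ induces the inclusion $k\subset k'$. By Hensel's lemma, $h$ extends to a homomorphism $R\otimes_CC'\to S$ over $k'$. Let $\varpi\in S$ be the class of $X'$. Both $h(\pi)^e/p$ and $\varpi^{Ne}/p$ have the same residue as $\pi^e/p$, the latter because $m>eN$. So the residue of $h(\pi)/\varpi^N$ is an $e$-th root of unity, and hence an $N$-th power. By Hensel's lemma, $h(\pi)$ is the $N$-th power of a uniformizer of $S$. Thus $h$ extends to an isomorphism from $R'=(R\otimes_CC')[X']/(X'^N-\pi)$ to $S$ over $k'$, a contradiction. So $c$ is not a lifting constant.

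If $k$ is finite, put $\ov R=R\otimes_{W(k)}W(k^{alg})$. By Proposition \ref{prop:values}.(2), $u(\ov R)=u(R)$. So some $\phi:\ov R\to S_{(n)}$ shows that $c$ is not a lifting constant for $\ov R$. Its restriction shows the same for $R$. Indeed, a homomorphism $R\to S$ with the right residue map would combine with the map $W(k^{alg})\to S$ of Fact \ref{fact:cohen} to give one on $\ov R$.
\end{proof}

\begin{example}\label{ex:imperfect}
Let $k$ be imperfect, and let $t\in C$ be one of the $t_i$.

(1) Let $f=X^e-pt$. Sending $t$ to $t-Z/p$ and keeping the other $t_i$ constant gives an $e$-transversal. So $u(R)=e$.

(2) Let $s=v_p(e)$ and $f=X^e-p-p^{s+1}t$. In the same way, $t\mapsto t-Z/p^{s+1}$ shows that $u(R)\le e(s+1)$. Now take any Cohen subring of $R$. Over it, $t=G(\pi)$ for a polynomial $G$ of degree less than $e$, so the minimal polynomial of $\pi$ is $X^e-p-p^{s+1}G(X)$. In the notation of the proof of Lemma \ref{lem:roots}, $\nu(c_1)=e(s+1)$ and $\nu(c_p)=es$. Hence $\Delta=e(s+1)-1$ and $\kappa\ge1+e/(p-1)$. So
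$$\Delta+\kappa\ge u(R)+\frac e{p-1}\qquad\text{for every Cohen subring of }R.$$
\end{example}

\section{Lifting numbers}\label{sec:number}
We first describe the ways of extending $R_{(m)}$ by one step. For an integer $m>e$ and $a\in k$ with a lift $\tilde a\in C$, put
$$I=(f,X^m),\qquad I_a=(f-\tilde aX^m,X^{m+1}).$$
Thus $A/I=R_{(m)}$ and $A/I_0=R_{(m+1)}$. Let $H$ be the group of automorphisms $h$ of $A$ with $h(I)=I$. Let $\sigma_h$ be the automorphism of $k$ induced by $h$, and let $H_0=\{h\in H:\sigma_h=1\}$. Finally, let $V_m\subset k$ be the set of residues of $\psi(f)/\psi(X)^m$, where $\psi:A\to R$ runs through the surjections over $k$ with $\nu(\psi(f))\ge m$. For perfect $k$, these are the residues of $f(\beta)/\beta^m$ for uniformizers $\beta$ with $\nu(f(\beta))\ge m$.

\begin{lemma}\label{lem:step}
\begin{enumerate}
\item The group $H$ permutes the ideals $I_a$. The resulting action on $k$ has the form $h\cdot a=\zeta_h\sigma_h(a)+\eta_h$ with $\zeta_h\in k^\times$ and $\eta_h\in k$.
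\item The rings $A/I_a$ and $A/I_b$ are isomorphic if and only if $b\in Ha$. They are isomorphic over $k$ if and only if $b\in H_0a$. The $H_0$-orbit of $0$ is $V_m$.
\item Up to isomorphism over $k$, the rings $A/I_a$ are exactly the rings $S_{(m+1)}$, where $S$ is a DVR with $S_{(m)}\cong R_{(m)}$ over $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The $k$-vector space $I/\fn I$ has basis $f,X^m$, and $H$ acts on it semilinearly. The line spanned by $X^m$ is the kernel of the map to $\fn/\fn^2$, so it is stable. The $I_a$ are the preimages in $I$ of the other lines.

(2) An isomorphism $A/I_a\to A/I_b$ lifts to a local endomorphism $h$ of $A$. It fixes $p$ and is bijective on $k$ and on $\fn/(\fn^2+pA)$, so it is an automorphism. It sends $I_a$ to $I_b$, and it preserves $I=I_a+\fn^m=I_b+\fn^m$. The converse is clear. An isomorphism $A/I_a\to R_{(m+1)}$ over $k$ is the same as the reduction of a surjection $\psi:A\to R$ over $k$ with $\psi(I_a)\subset\fm^{m+1}$. Such a $\psi$ exists if and only if $a\in V_m$.

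(3) The ring $A/I_a$ arises from $S=A/(f-\tilde aX^m)$. Conversely, given $S$, lift $A\to R_{(m)}\cong S_{(m)}$ to a surjection $\psi:A\to S$. It induces $A/I_a\cong S_{(m+1)}$, where $a$ is the residue of $\psi(f)/\psi(X)^m$.
\end{proof}

If $k$ is perfect, we take $f$ to be an Eisenstein polynomial, and we call an integer $m>e$ a \emph{gap} if $m\notin\Phi(\BZ)$.

\begin{lemma}\label{lem:gap}
Let $k$ be perfect. Then $\lceil u(R)\rceil-1$ is a gap. If $m$ is a gap, every $H_0$-orbit in $k$ has at most $e/p$ elements.
\end{lemma}
\begin{proof}
We use Lemma \ref{lem:roots} throughout. The integer $\lceil u(R)\rceil-1=\Delta+\lceil\kappa\rceil-1$ exceeds $e$ and lies strictly between $\Phi(\lceil\kappa\rceil-1)$ and $\Phi(\lceil\kappa\rceil)$. So it is a gap.

Let $m=\Phi(x)$ be a gap. Then $1<x<\kappa$ and $x\notin\BZ$. For $h\in H_0$ put $\beta=\rho h(X)$. Since $h$ is the identity on $C$, we have $\nu(f(\beta))\ge m$ and $h(f)\equiv f\pmod{\fn^2}$. So $h$ acts on $I/\fn I$ by
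$$f\mapsto f+\ov{f(\beta)/\pi^m}\,X^m,\qquad X^m\mapsto\ov{(\beta/\pi)^m}\,X^m.$$
The element $\beta$ lies in a disc $\nu(\beta-\pi')\ge x$ about a root $\pi'$ of $f$. Each such disc contains at least $p$ roots, so there are at most $e/p$ discs. It remains to see that the two residues above depend only on the disc.

Let $\beta_1,\beta_2\in R$ lie in the disc about $\pi'$. Since $x\notin\BZ$, we have $\nu(\beta_1-\beta_2)>x>1$. If $\pi_1,\dots,\pi_e$ are the roots of $f$, then
$$f(\beta_1)-f(\beta_2)=\sum_i(\beta_1-\beta_2)\prod_{j<i}(\beta_1-\pi_j)\prod_{j>i}(\beta_2-\pi_j).$$
The factor with index $j$ has valuation at least $\min\{x,\nu(\pi'-\pi_j)\}$. So each summand has valuation greater than $\Phi(x)=m$.
\end{proof}

\begin{lemma}\label{lem:delta}
If $m\le e$ or $m<\delta(R)$, there is a DVR $S$ with $e_S=e$, $S_{(m)}\cong R_{(m)}$ and $\delta(S)\ne\delta(R)$.
\end{lemma}
\begin{proof}
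For $m\le e$ we have $R_{(m)}\cong k[X]/(X^m)$. The polynomials $X^e-p$ and $X^e-pX-p$ define DVRs with this $m$-th residue ring, the first with $\delta>e$ and the second with $\delta=e$. One of them will do.

For $e<m<\delta(R)$, choose $j\in\{m,m+1\}$ prime to $p$, take $f$ to be an Eisenstein polynomial, and put $S=A/(f-X^j)$. As $\deg f'<e$, the valuation of $f'$ is the least valuation of its terms, both in $R$ and in $S$. So it is at least $\delta(R)>j-1$ in $S$. Hence the derivative of $f-X^j$ has valuation $j-1$ in $S$, and $\delta(S)<\delta(R)$.
\end{proof}

\begin{theorem}\label{thm:number}
Let $R$ be a wildly ramified DVR and put $u=u(R)$.
\begin{enumerate}
\item We have $\max\{e+1,\delta(R)\}\le\ell(R)\le\lfloor u\rfloor+1$. For $n>e$, we have $\ell(R)\le n$ if and only if $V_m=k$ for all integers $m$ with $n\le m\le u$.
\item If $|k|>e/p$, then $u\le\ell(R)\le u+1$. More precisely, $\ell(R)=u$ if $u$ is an integer greater than $e$ with $V_u=k$, and $\ell(R)=\lfloor u\rfloor+1$ otherwise.
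\item If $k$ is algebraically closed, then $\ell(R)=\lceil u\rceil=\Delta+\lceil\kappa\rceil$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The bounds come from Lemma \ref{lem:delta} and Proposition \ref{prop:lift}. By Lemma \ref{lem:step}, $V_m=k$ holds if and only if $S_{(m)}\cong R_{(m)}$ over $k$ always implies $S_{(m+1)}\cong R_{(m+1)}$ over $k$. So the condition is necessary. If it holds, we can raise the length step by step until it exceeds $u$, and then apply Proposition \ref{prop:lift}.

(2) By (1), it suffices to show that $\ell(R)\ge u$. For infinite $k$, apply Proposition \ref{prop:key} with $m=\ell(R)$. For finite $k$ and $m=\lceil u\rceil-1$, Lemma \ref{lem:gap} gives $|V_m|\le e/p<|k|$, so $\ell(R)>m$.

(3) Only the case $u\in\BZ$ needs an argument. Then $\kappa\ge2$ is an integer, and $f(\pi+\pi^\kappa Y)/\pi^u$ is a polynomial over $R$ whose coefficient of $Y$ is a unit. Its reduction is therefore surjective on $k$, and $V_u=k$.
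\end{proof}

\noindent Both values in (2) occur when $u$ is an integer. The ring $W(\BF_2^{alg})[\sqrt2]$ has $\ell=u=6$, and the ring of Example \ref{ex:imperfect}.(1) has $\ell=u+1$. The next example shows that (2) can fail when $|k|=e/p$.

\begin{example}\label{ex:small}
Let $R=\BZ_3[\pi]$, where $\pi$ is a root of $f=X^9-3X^6-9X+3$. We have
$$f(\pi(1+Y))=\pi^9\big((1+Y)^9-1\big)-3\pi^6\big((1+Y)^6-1\big)-9\pi Y.$$
The Newton polygon has vertices $(1,19)$, $(3,15)$ and $(9,9)$. So $\Delta=18$, $\kappa=3$ and $u(R)=21$. Using $\pi^9\equiv-3\pmod{\pi^{15}}$, we find for $y=\pm1$ that
\begin{align*}
f(\pi+y\pi^2)&\equiv9y^9+180y^3-9\pi^2y\equiv-y\pi^{20}\pmod{\pi^{21}},\\
f(\pi+y\pi^3)&\equiv180\pi^3y^3-9\pi^3y\equiv y\pi^{21}\pmod{\pi^{22}}.
\end{align*}
Hence $V_{20}=V_{21}=\BF_3$, and $\ell(R)\le20<u(R)$.
\end{example}

\section{Ax-Kochen-Ershov principle and Basarab's invariant}\label{sec:AKE}
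{\bf In this section $K$ is a finitely ramified henselian valued field with $p\mid e$, with arbitrary value group $\Gamma$, and with theory $T$.} Let $R$ be the inverse limit of the residue rings of $K$. It is a DVR with the same residue rings as $K$.

For DVRs $R$ and $S$, write $R\equiv S$ if $R_{(n)}\equiv S_{(n)}$ for all $n$. The fraction field of any DVR $S$ has a henselian extension with value group $\Gamma$, with the same uniformizer and with the same residue field (see \cite[Theorem 2.14]{Ku}). So, by Fact \ref{fact:B}, $\lambda(T)$ is the least $n$ such that
$$e_S=e\ \text{ and }\ S_{(n)}\equiv R_{(n)}\quad\Longrightarrow\quad S\equiv R .$$
Given an ultrafilter $\mathcal U$, put $R^*=\varprojlim_n(R_{(n)})^{\mathcal U}$. This is a DVR with uniformizer $\pi$ and with $n$-th residue ring $(R_{(n)})^{\mathcal U}$.

\begin{lemma}\label{lem:invariance}
We have $u(R^*)=u(R)$ and $\delta(R^*)=\delta(R)$. If $S\equiv R$, then $u(S)=u(R)$ and $\delta(S)=\delta(R)$.
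\end{lemma}
\begin{proof}
The ring $R^*$ has a presentation $C^*[[X]]\to R^*$ with the same $f$. A $p$-basis of $k$ stays $p$-independent in $k^{\mathcal U}$. So transversals and derivations extend from $A$ to $C^*[[X]]$ by Fact \ref{fact:cohen}. This gives $u(R^*)\le u(R)$ and $\delta(R^*)\le\delta(R)$. Formula \eqref{eq:der} gives $\delta(R^*)\ge\delta(R)$.

To get $u(R)\le u(R^*)$, it suffices by Theorem \ref{thm:main} to show that $u(R^*)$ is a lifting constant for $R$. Let $\phi:R\to S_{(n)}$ with $n>u(R^*)e_S/e$, and lift $\phi\rho$ to $\psi:A\to S$. Proposition \ref{prop:lift}, applied to the ultrapower of $\phi$, gives a homomorphism $R^*\to S^*$. Its composite with $A\to R^*$ has the form $\psi_y$ with $y\in(S^*)^J$, and it kills $f$. For any $N$, the polynomial $F$ attached to $f$ by Lemma \ref{lem:poly} therefore has a zero in $(S_{(N)})^{\mathcal U}$, and hence in $S_{(N)}$. This zero gives a homomorphism $R\to S_{(N)}$ with the same residue map as $\phi$. For large $N$, Proposition \ref{prop:lift} yields the required homomorphism $R\to S$.

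Finally let $S\equiv R$ and $n>u(R)$. By the Keisler-Shelah theorem, $R^*_{(n)}\cong S^*_{(n)}$ for some $\mathcal U$. Then $R^*\cong S^*$ by Proposition \ref{prop:lift}, and the last assertion follows.
\end{proof}

A lower bound for $\ell(R)$ does not formally give one for $\lambda(T)$, because an automorphism of $k$ may identify rings which are not isomorphic over $k$. The next lemma deals with this. Its proof uses Ore's adjoint of an additive polynomial \cite{O}.

\begin{lemma}\label{lem:transitive}
Let $k$ be infinite and perfect, and let $\Sigma\subset k^{alg}$ be finite, nonempty and stable under $\Gal(k^{alg}/k)$. Let $G$ be a group of permutations of $k^{alg}$ of the form $z\mapsto\zeta\sigma(z)+\eta$, where $\zeta,\eta\in k$ and $\sigma$ is a field automorphism with $\sigma(k)=k$. Suppose that $G$ preserves $\Sigma$ and is transitive on $k$. Then $k$ has only finitely many roots of unity, and every element of $k$ fixed by all these $\sigma$ is algebraic over $\BF_p$.
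\end{lemma}
\begin{proof}
Replace $\Sigma$ by its affine span over $\BF_p$. Then $Q(z)=\prod_{s\in\Sigma}(z-s)$ has the form $P(z)+b$, where $P\in k[z]$ is additive and $b\in k$. Put $\Lambda=P(k)$. For each element of $G$ we have
$$Q(\zeta\sigma(z)+\eta)=\zeta^{|\Sigma|}\sigma(Q(z)).$$
So the additive maps $x\mapsto\zeta^{|\Sigma|}\sigma(x)$ act transitively on the infinite set $Q(k)=b+\Lambda$. Hence they preserve $\Lambda$. Since they fix $0$, we have $b\notin\Lambda$.

Suppose that the conclusion fails. In the first case let $k_0=\BF_{p^n}\subset k$, with $n$ as large as we like. In the second case let $k_0$ be the field generated by a fixed transcendental element, and put $n=1$. By transitivity, the set
$$\Lambda_x=\{\mu\in k_0:\mu x\in\Lambda\}$$
takes at most $n$ values as $x$ runs through $b+\Lambda$. We will show that it takes more.

The adjoint of an additive polynomial $d=\sum a_iz^{p^i}$ is the map $d^\dagger(z)=\sum(a_iz)^{1/p^i}$ on $k^{alg}$. Taking adjoints reverses composition, and $d^\dagger$ is injective only if $d$ is a nonzero monomial. Let $E$ be the kernel of $P^\dagger$, a finite group. If $|k_0|>|E|^{j+1}$, we can choose $\mu_0=1,\mu_1,\dots,\mu_j\in k_0^\times$ one at a time so that the sum $\sum\mu_iE$ is direct. Consider the map
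$$L:k^{j+2}\to k^{j+1},\qquad(x,y_0,\dots,y_j)\mapsto(\mu_ix-P(y_i))_{0\le i\le j}.$$
Its adjoint sends $(z_i)$ to $(\sum\mu_iz_i,-P^\dagger(z_0),\dots,-P^\dagger(z_j))$, so it is injective on $(k^{alg})^{j+1}$. Since $k$ is perfect, the ring of additive polynomials over $k$ is left and right Euclidean. So invertible row and column operations bring the matrix of $L$ to diagonal form. The diagonal entries have injective adjoints, so they are nonzero monomials. Hence $L$ is surjective.

In particular, there is $x\in b+\Lambda$ for which each of $\mu_1x,\dots,\mu_jx$ lies in $\Lambda$ or in $b+\Lambda$, as we choose. So $2^j\le n$. In the second case this fails for $j=1$. In the first case it fails for large $n$, since $j$ may grow linearly with $n$.
\end{proof}

\begin{theorem}\label{thm:AKE}
Put $u=u(R)$.
\begin{enumerate}
\item For every residue field, $\max\{e+1,\delta(R)\}\le\lambda(T)\le\lfloor u\rfloor+1$.
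\item We have $u\le\lambda(T)\le u+1$ in each of the following cases:
\begin{enumerate}
\item $[k:k^p]$ is infinite;
\item $k$ is finite and $p|k|>e[k:\BF_p]$;
\item $k$ is perfect and contains infinitely many roots of unity.
\end{enumerate}
\item If $k$ is infinite and perfect, then $u-2\le\lambda(T)\le u+1$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The lower bound follows from Lemmas \ref{lem:delta} and \ref{lem:invariance}. If $S_{(n)}\equiv R_{(n)}$, then $S^*_{(n)}\cong R^*_{(n)}$ for some $\mathcal U$. If also $e_S=e$ and $n\ge\ell(R^*)$, then $S^*\cong R^*$, and so $S\equiv R$. Thus
\begin{equation}\label{eq:sup}
\lambda(T)\le\sup_{\mathcal U}\ell(R^*)\le\lfloor u\rfloor+1 .
\end{equation}

For the rest of the proof, put $m=\lceil u\rceil-1$ and suppose that $\lambda(T)\le m$. Then $m>e$ by (1).

\smallskip
(2a) Let $\mathcal U$ be a nonprincipal ultrafilter on $\mathbb N$. A sequence of distinct elements of the $p$-basis of $k$ defines an element of $k^{\mathcal U}$ which is $p$-independent from that $p$-basis. Let $t\in C^*$ lift it, and put $S=C^*[[X]]/(f-tX^m)$, with uniformizer $\varpi$ the class of $X$. Complete $t$ and the $t_i$ to a family as in Fact \ref{fact:cohen}. Send $t$ to $t-Z/\varpi^m$ and keep all other members constant. This homomorphism is constant on $A$, so it sends $f-tX^m$ to $Z$. Hence $u(S)\le m<u$. But $S_{(m)}=R^*_{(m)}\equiv R_{(m)}$, so $S\equiv R$. This contradicts Lemma \ref{lem:invariance}.

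\smallskip
(2b) By Lemma \ref{lem:step}.(3), the rings $A/I_a$ are all elementarily equivalent. Being finite, they are isomorphic, so $H$ is transitive on $k$. Lemma \ref{lem:gap} then gives $|k|\le[k:\BF_p]\,e/p$, contrary to the hypothesis.

\smallskip
(2c) For the moment let $k$ be any infinite perfect field. Replacing $k$ by an elementary extension $k'$, and $R$ by $R\otimes_{W(k)}W(k')$, does not change the theories of the residue rings. So we may assume that $k$ is an uncountable special model \cite[Section 5.1]{CK}. By means of Teichm\"uller expansions, each $A/I_a$ is a ring on $k^{m+1}$ definable with finitely many parameters. So it is special of cardinality $|k|$. Elementarily equivalent special models of the same cardinality are isomorphic. As in (2b), it follows that $H$ is transitive on $k$.

Write $\ov A$, $\ov R$, $\ov H$ for the objects obtained from the same Eisenstein polynomial $f$ over $W(k^{alg})$. Each element of $H$ extends to an element of $\ov H$, and $\Gal(k^{alg}/k)\subset\ov H$. For $e<j\le m$, let $\mathcal E_j$ be the set of Eisenstein polynomials $g$ of degree $e$ over $W(k^{alg})$, taken modulo $p^j$, which have a root in $\ov R_{(j)}$. Equivalently, $\ov A/(g,X^j)\cong\ov R_{(j)}$ over $k^{alg}$. In Witt coordinates $\mathcal E_j$ is a constructible set, and it is preserved by $\sigma_h$ for all $h\in\ov H$. By elimination of imaginaries in algebraically closed fields, it is defined over a finite tuple $\gamma_j$ which is fixed by all these $\sigma_h$. In particular $\gamma_j$ lies in $k$.

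The nonempty set $\mathcal E_m$ has a point whose coordinates are algebraic over $\BF_p(\gamma_m)$. Taking the remaining Witt coordinates to be zero, we get an Eisenstein polynomial with a finite orbit $\{g_1,\dots,g_s\}$ under the $\sigma_h$. Put
$$\Sigma=\{a\in k^{alg}:\ov A/I_a\cong\ov A/(g_i,X^{m+1})\text{ over }k^{alg}\text{ for some }i\}.$$
This set is stable under $\ov H$. It is nonempty by Lemma \ref{lem:step}.(3), and it is finite by Lemmas \ref{lem:step}.(2) and \ref{lem:gap}. Apply Lemma \ref{lem:transitive} to the extensions of the elements of $H$. We conclude that
\begin{equation}\label{eq:conclusion}
k\text{ has finitely many roots of unity, and each }\gamma_j\text{ is algebraic over }\BF_p.
\end{equation}
This proves (2c).

\smallskip
(3) Keep $k$ uncountable and special, and suppose that $\lambda(T)<u-2$. Then $e<\lambda(T)\le m-2$. Since $\Phi$ has slope at least $2$ below $\kappa$, one of $m-1$ and $m-2$ is a gap. Call it $m'$. For $a\in k$, the DVR $S_a=A/(f-\tilde aX^{m'})$ satisfies $S_a\equiv R$. So it has the same $u$, and \eqref{eq:conclusion} holds for $S_a$ in place of $R$. Thus the set $\mathcal E_{m'+1}$ of $S_a$ is defined over $\BF_p^{alg}$, and there are only countably many such sets. By Lemmas \ref{lem:step}.(2) and \ref{lem:gap}, applied to $\ov R$ and $m'$, each of them arises from only finitely many $a$. This contradicts the uncountability of $k$.
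\end{proof}

\begin{corollary}
\begin{enumerate}
\item If $k$ is algebraically closed, then $\lambda(T)=\Delta+\lceil\kappa\rceil$.
\item The same formula holds in cases \textup{(2b)} and \textup{(2c)} of Theorem \ref{thm:AKE} whenever $\kappa$ is not an integer.
\end{enumerate}
\end{corollary}
\begin{proof}
Here $u=\Delta+\kappa$, so (2) is immediate. For (1), the lower bound is Theorem \ref{thm:AKE}.(2c). The upper bound follows from the first inequality of \eqref{eq:sup} and Theorem \ref{thm:number}.(3), applied to $R^*$.
\end{proof}

\begin{example}
For $K=\BQ_3(\sqrt[3]3)$, Lee and Lee \cite{LL1} found $\lambda(T)\le8$. Here $\Delta=5$ and $\kappa=5/2$, and case (2b) applies, so $\lambda(T)=8$. For the field of Example \ref{ex:small} we have $p|k|=e[k:\BF_p]$ and $\lambda(T)\le\ell(R)<u$. So the strict inequality in (2b) cannot be relaxed.
\end{example}

We have not been able to decide the following question. The open cases are the imperfect fields with $[k:k^p]$ finite, and the infinite perfect fields with finitely many roots of unity.

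\begin{question}
Does $\lambda(T)\ge u(R)$ hold for every infinite residue field\textup{?}
\end{question}

\begin{thebibliography}{99}

\bibitem{ADJ} S. Anscombe, P. Dittmann and F. Jahnke, \emph{Ax-Kochen-Ershov principles for finitely ramified henselian fields}, Trans. Amer. Math. Soc. \textbf{377} (2024), 8963--8988.

\bibitem{B} S. A. Basarab, \emph{Some model theory for henselian valued fields}, J. Algebra \textbf{55} (1978), 191--212.

\bibitem{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron Models}, Springer, 1990.

\bibitem{CK} C. C. Chang and H. J. Keisler, \emph{Model Theory}, 3rd ed., North-Holland, 1990.

\bibitem{F} J.-M. Fontaine, \emph{Il n'y a pas de vari\'et\'e ab\'elienne sur $\BZ$}, Invent. Math. \textbf{81} (1985), 515--538.

\bibitem{He} N. Heerema, \emph{Convergent higher derivations on local rings}, Trans. Amer. Math. Soc. \textbf{132} (1968), 31--44.

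\bibitem{HK} X.-D. Hou and K. Keating, \emph{Enumeration of isomorphism classes of extensions of $p$-adic fields}, J. Number Theory \textbf{104} (2004), 14--61.

\bibitem{Ku} F.-V. Kuhlmann, \emph{Value groups, residue fields, and bad places of rational function fields}, Trans. Amer. Math. Soc. \textbf{356} (2004), 4559--4600.

\bibitem{LL1} J. Lee and W. Lee, \emph{On the structure of certain valued fields}, Ann. Pure Appl. Logic \textbf{172} (2021), 102927; arXiv:1608.07656.

\bibitem{LL2} J. Lee and W. Lee, \emph{On the structure of certain valued fields II}, arXiv:2610.08395.

\bibitem{Mo} M. Monge, \emph{A family of Eisenstein polynomials generating totally ramified extensions, identification of extensions and construction of class fields}, arXiv:1109.4617.

\bibitem{Ne} J. Neggers, \emph{Derivations on $\bar p$-adic fields}, Trans. Amer. Math. Soc. \textbf{115} (1965), 496--504.

\bibitem{O} O. Ore, \emph{On a special class of polynomials}, Trans. Amer. Math. Soc. \textbf{35} (1933), 559--584.

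\bibitem{SY} T. Suzuki and M. Yoshida, \emph{Fontaine's property $(P_m)$ at the maximal ramification break}, arXiv:1012.2935.

\bibitem{V} P. Velavan, \emph{A note on isomorphism types of complete discretely valued fields of mixed characteristic}, arXiv:2609.29936.

\bibitem{Y} M. Yoshida, \emph{Ramification of local fields and Fontaine's property $(P_m)$}, arXiv:0905.1171.

\end{thebibliography}
\end{document}
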